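\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[Urns with infinitely many colors]{A Short Proof of the Central Limit Theorem for P\'olya Urns with Infinitely Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandyopadhyay and Thacker proved that the random configuration of the P\'olya urn
associated with a bounded increment random walk on $\Z^d$, centered at order $\log n$ and
scaled by $\sqrt{\log n}$, converges in probability to a Gaussian law. We give a short proof,
valid for all increments with finite second moment and all initial distributions.
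It rests on one observation: the $k$-th draw changes the predicted value of any later
proportion by at most $1/(k+1)$. Late draws are therefore negligible in mean square, while
early draws are erased by the scaling. No random trees, exponential martingales or
second moment formulas are needed. Two brief supplements give almost sure convergence
and the local limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
In the urn scheme of Bandyopadhyay and Thacker \cite{BT17}, the colors are the points of
$\Z^d$. Each time a color $x$ is drawn, one unit of mass is added to the urn, spread
according to one step of a random walk from $x$. The main theorem of \cite{BT17}
says that the random configuration is asymptotically Gaussian, whether the walk is
recurrent or transient. Its proof uses a family of exponential martingales. Their second moments
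are computed exactly and bounded uniformly through Gamma function asymptotics, and the
conclusion follows from a diagonal argument and a continuity theorem for moment generating
functions.

Several other proofs are known. Mailler and Marckert \cite{MM17} and Bandyopadhyay and
Thacker \cite{BT22} treat general replacement kernels by representing the urn as a
branching Markov chain on the random recursive tree. Almost sure convergence was proved
in \cite{MM17} under an exponential moment, and by Janson \cite{Ja18} under a second moment,
using a martingale with values in a Sobolev space. Blanc-Renaudie \cite{BR23} proved almost
sure convergence for stable walks in the closely related single ball model. He cuts time into blocks
and space into boxes, and builds couplings from Bernstein's inequality.

The purpose of this note is to show that the theorem follows from a single martingale
identity and the central limit theorem for a sum of independent vectors. The ingredients
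have precedents. The delayed random walk defined below is that of \cite{BT17}. Our martingale is
the conditional expectation of a future configuration. It is familiar for finitely many colors,
see Bai and Hu \cite{BH05} and Janson \cite{Ja16}, and the corresponding decomposition is used for
infinitely many colors, under spectral hypotheses, by Janson, Mailler and Villemonais \cite{JMV21}.
Azuma--Hoeffding bounds for urns appear in Dasgupta \cite{Da22}. The plan of comparing
the urn with a delayed walk started from an earlier configuration is also that of \cite{BR23}.
What we add is that this comparison needs no analysis of the replacement kernel. Markov operators
preserve $[0,1]$-valued functions, and the resulting bound is uniform in the
test function, so it survives any centering and scaling.

\subsection{Model}
Let $X_1,X_2,\ldots$ be i.i.d.\ random row vectors in $\R^d$ with $\E\|X_1\|^2<\infty$. Put
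\[
\mu:=\E[X_1],\qquad \varSigma:=\E[X_1^TX_1],
\]
and assume, as in \cite{BT17}, that $\varSigma$ is positive definite. Let $R(x,\cdot)$ be the
law of $x+X_1$, and let $U_0$ be a probability measure on $\R^d$. The urn is defined by
\begin{equation}\label{urn}
\Lambda_n:=\frac{U_n}{n+1},\qquad
\Prob(Z_n\in\cdot\mid\F_n)=\Lambda_n,\qquad
U_{n+1}=U_n+R(Z_n,\cdot),
\end{equation}
for $n\ge0$, where $\F_n:=\sigma(Z_0,\ldots,Z_{n-1})$. Thus $Z_n$ is the color of the $(n+1)$-th
draw. The probability measure $\Lambda_n$ is the \emph{random configuration}, and its mean
$\overline\Lambda_n$, which is the law of $Z_n$, is the \emph{expected configuration}.
The model of \cite{BT17} is the case where $X_1$ and $U_0$ have finite support in $\Z^d$.

\subsection{Notations}
\begin{itemize}
\item We write $\nu(f):=\int f\,d\nu$ and $Rf(x):=\E f(x+X_1)$.
\item $\MM_1$ is the space of probability measures on $\R^d$ with the topology of weak
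convergence, and $\Rightarrow$ denotes this convergence.
\item $\Phi_d$ is the standard Gaussian measure on $\R^d$ and $\phi_d$ is its density.
\item For $n\ge2$, the centering and scaling map is
\[
c_n(x):=\frac{x-\mu\log n}{\sqrt{\log n}}\,\varSigma^{-1/2}.
\]
The images of $\Lambda_n$ and $\overline\Lambda_n$ under $c_n$ are $\Lambda_n^{cs}$ and
$\overline\Lambda_n^{cs}$. Thus
$\Lambda_n^{cs}(A)=\Lambda_n(\sqrt{\log n}\,A\varSigma^{1/2}+\mu\log n)$.
(The exponent $-1/2$ in the corresponding formula of \cite{BT17} is a misprint.)
\item References to \cite{BT17} follow the arXiv preprint.
\end{itemize}

\subsection{Outline}
Section \ref{Sec:Results} states the results and Section \ref{Sec:Aux} proves two lemmas.
The proof of the main theorem consists of these lemmas and one paragraph of
Section \ref{Sec:Random}. The two supplements are proved in Sections \ref{Sec:AS} and \ref{Sec:LLT}.
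Section \ref{Sec:General} comments on other sets of colors.

\section{Main Results}\label{Sec:Results}

\subsection{Weak Convergence of the Expected Configuration}

\begin{theorem}\label{Thm:Exp}
As $n\to\infty$, $\overline\Lambda_n^{cs}\Rightarrow\Phi_d$. Equivalently,
\[
\frac{Z_n-\mu\log n}{\sqrt{\log n}}\Rightarrow N_d(0,\varSigma).
\]
\end{theorem}

\subsection{Weak Convergence of the Random Configuration}
The next statement is the main theorem of \cite{BT17}, under our weaker hypotheses.

\begin{theorem}\label{Thm:Main}
As $n\to\infty$, $\Lambda_n^{cs}\to\Phi_d$ in probability in $\MM_1$.
\end{theorem}

The same lemmas give Janson's strengthening \cite{Ja18} for this model.

\begin{theorem}\label{Thm:AS}
The convergence in Theorem \ref{Thm:Main} holds almost surely.
\end{theorem}

\subsection{Local Limit Theorem for the Expected Configuration}
Suppose that $X_1$ and $U_0$ are supported in $\Z^d$. Let $\LL$ be the subgroup of $\Z^d$
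generated by the support of $X_1$. It has finite index $l$, because $\varSigma$ is positive definite.

\begin{theorem}\label{Thm:LLT}
As $n\to\infty$,
\[
\sup_{v\in\Z^d}\Big|\det(\varSigma^{1/2})\,(\log n)^{d/2}\,\Prob(Z_n=v)
-l\,U_0(v+\LL)\,\phi_d(c_n(v))\Big|\longrightarrow0 .
\]
\end{theorem}

Taking $U_0=\delta_0$, as is done in the proofs of \cite{BT17}, gives the four local limit theorems
of that paper. Two of them assume $\Prob(X_1=0)>0$, and then $\LL$ is the minimal lattice of $X_1$.
The other two concern the simple symmetric walk, for which $\LL=\Z^d$ and $\det(\varSigma^{1/2})=d^{-d/2}$.
(This constant is misprinted there as $d^{d/2}$.) No such restriction is needed, as was conjectured
in \cite[Section 2.3]{BT17}.

\subsection{Sketch of the Main Tools Used in the Proofs}
Given the urn at time $m$, the color $Z_n$ is distributed as a sample from $\Lambda_m$ plus about $\log(n/m)$
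independent steps of the walk. For fixed $m$, this prediction is asymptotically Gaussian whatever
$\Lambda_m$ is. The actual proportion of any set of colors differs from its prediction by at most
$\sum_{k>m}(k+1)^{-2}$ in mean square. We let $n\to\infty$ and then $m\to\infty$.

\section{Auxiliary Results}\label{Sec:Aux}
Let $I_1,I_2,\ldots$ be independent Bernoulli variables with $\E I_k=1/(k+1)$, independent of
$(X_k)_{k\ge1}$. For $0\le m\le n$, define the delayed walk and its transition operator by
\[
W_{m,n}:=\sum_{k=m+1}^nI_kX_k,\qquad P_{m,n}f(x):=\E f(x+W_{m,n}).
\]

\begin{lem}\label{Lem:Mart}
Let $f:\R^d\to[0,1]$ be measurable and fix $n$. Then $M_k:=\Lambda_k(P_{k,n}f)$, $0\le k\le n$, is an
$(\F_k)$-martingale with $M_n=\Lambda_n(f)$ and $|M_k-M_{k-1}|\le1/(k+1)$. In particular, for $m\le n$,
\begin{equation}\label{key}
\E\Big[\big(\Lambda_n(f)-\Lambda_m(P_{m,n}f)\big)^2\Big]\le\sum_{k>m}\frac1{(k+1)^2}\le\frac1{m+1}.
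\end{equation}
\end{lem}

\begin{proof}
Put $g:=P_{k,n}f$. Conditioning on $I_k$ gives $(k+1)P_{k-1,n}f=kg+Rg$. This identity and \eqref{urn} give,
respectively,
\begin{align*}
(k+1)M_{k-1}&=k\Lambda_{k-1}(g)+\Lambda_{k-1}(Rg),\\
(k+1)M_k&=k\Lambda_{k-1}(g)+Rg(Z_{k-1}).
\end{align*}
The difference $Rg(Z_{k-1})-\Lambda_{k-1}(Rg)$ has mean zero given $\F_{k-1}$, because $Z_{k-1}$ has conditional
law $\Lambda_{k-1}$. It lies in $[-1,1]$, because $0\le Rg\le1$. Orthogonality of martingale increments gives \eqref{key}.
\end{proof}

The equality $\E M_n=M_0$ reads
\begin{equation}\label{mean}
\overline\Lambda_n(f)=U_0(P_{0,n}f),
\end{equation}
which recovers the representation of the law of $Z_n$ found in \cite{BT17}.

\begin{lem}\label{Lem:CLT}
For fixed $m\ge0$ and $x\in\R^d$, we have $c_n(x+W_{m,n})\Rightarrow\Phi_d$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $z(t):=\E e^{i\langle t,X_1\rangle}-1$. By independence,
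\begin{equation}\label{cf}
\E e^{i\langle t,W_{m,n}\rangle}=\prod_{k=m+1}^n\Big(1+\frac{z(t)}{k+1}\Big).
\end{equation}
Fix $\theta\in\R^d$ and take $t=\theta/\sqrt{\log n}$, so that $z(t)\to0$. Since $\log(1+w)=w+O(|w|^2)$ near $0$
and $\sum_{k=m+1}^n1/(k+1)=\log n+O(1)$, the product equals $\exp(z(t)\log n+o(1))$. By Taylor's formula,
\[
z(t)\log n=i\langle\theta,\mu\rangle\sqrt{\log n}-\tfrac12\theta\varSigma\theta^T+o(1).
\]
Hence $(W_{m,n}-\mu\log n)/\sqrt{\log n}\Rightarrow N_d(0,\varSigma)$ by L\'evy's continuity theorem.
The shift $x/\sqrt{\log n}$ tends to zero.
\end{proof}

\section{Proofs of the Main Results}\label{Sec:Proofs}

\subsection{Proofs for the Expected and Random Configurations}\label{Sec:Random}

\begin{proof}[Proof of Theorems \ref{Thm:Exp} and \ref{Thm:Main}]
Let $f:\R^d\to[0,1]$ be continuous and put $f_n:=f\circ c_n$, so that $\Lambda_n^{cs}(f)=\Lambda_n(f_n)$.
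Fix $m$. By Lemma \ref{Lem:CLT}, $P_{m,n}f_n(x)\to\Phi_d(f)$ for every $x$. By bounded convergence,
$\Lambda_m(P_{m,n}f_n)\to\Phi_d(f)$ for every realization of $\Lambda_m$, and hence in $L^2$.
So \eqref{key}, applied to $f_n$, gives
\[
\limsup_{n\to\infty}\big\|\Lambda_n^{cs}(f)-\Phi_d(f)\big\|_{L^2}\le\frac1{\sqrt{m+1}}.
\]
As $m$ is arbitrary, $\Lambda_n^{cs}(f)\to\Phi_d(f)$ in $L^2$. Taking expectations proves Theorem \ref{Thm:Exp}.
Every neighborhood of $\Phi_d$ in $\MM_1$ contains a finite intersection of sets
$\{\nu:|\nu(f)-\Phi_d(f)|<\epsilon\}$ with $f$ as above, so Theorem \ref{Thm:Main} follows too.
\end{proof}

\subsection{Proof of Almost Sure Convergence}\label{Sec:AS}
We now let $m$ grow with $n$ and use the Azuma--Hoeffding inequality \cite{Az67,Ho63}: a martingale with
$|M_k-M_{k-1}|\le b_k$ satisfies
\[
\Prob(|M_n-M_m|\ge\epsilon)\le2\exp\Big(-\frac{\epsilon^2}{2\sum_{k=m+1}^nb_k^2}\Big).
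\]

\begin{proof}[Proof of Theorem \ref{Thm:AS}]
Put $a:=\E\|X_1\|$ and $h_m(x):=\min(1,m^{-1/4}\|x\|)$ for $m\ge1$. The function $h_m$ is even and subadditive,
and it decreases with $m$. Also
\[
\eta_m:=\E h_m(W_{0,m})\le a\,m^{-1/4}\log(m+1)\longrightarrow0.
\]

We first show that $\Lambda_m(h_m)\to0$ almost surely. For $m\ge2$, Lemma \ref{Lem:Mart} gives
\[
\E[\Lambda_m(h_m)\mid\F_{m-1}]=\Lambda_{m-1}(P_{m-1,m}h_m)\le\Lambda_{m-1}(h_{m-1})+a\,m^{-5/4}.
\]
So $\Lambda_m(h_m)+a\sum_{k>m}k^{-5/4}$ is a non-negative supermartingale, and $\Lambda_m(h_m)$ converges almost
surely. The limit is zero by Fatou's lemma, since \eqref{mean} gives $\E\Lambda_m(h_m)\le U_0(h_m)+\eta_m\to0$.

Now let $f:\R^d\to[0,1]$ be Lipschitz, $f_n:=f\circ c_n$ and $m:=\lfloor(\log n)^2\rfloor$, where $n\ge3$.
Lemma \ref{Lem:Mart} and the Azuma--Hoeffding inequality give
\[
\Prob\big(|\Lambda_n(f_n)-\Lambda_m(P_{m,n}f_n)|\ge\epsilon\big)\le2e^{-\epsilon^2(\log n)^2/2}.
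\]
This is summable in $n$, so $\Lambda_n(f_n)-\Lambda_m(P_{m,n}f_n)\to0$ almost surely.
Since $m^{1/4}\le\sqrt{\log n}$, we have $|f_n(x)-f_n(y)|\le Ch_m(x-y)$ with $C$ independent of $n$.
Writing $W_{0,n}=W_{0,m}+W_{m,n}$, we obtain
\[
\big|\Lambda_m(P_{m,n}f_n)-\E f_n(W_{0,n})\big|\le C\big(\Lambda_m(h_m)+\eta_m\big)\longrightarrow0
\quad\text{almost surely.}
\]
Finally $\E f_n(W_{0,n})\to\Phi_d(f)$ by Lemma \ref{Lem:CLT}. Thus $\Lambda_n^{cs}(f)\to\Phi_d(f)$ almost surely.
A countable family of such functions $f$ determines weak convergence, which completes the proof.
\end{proof}

\subsection{Proof of the Local Limit Theorem}\label{Sec:LLT}
As in \cite{BT17} we use Fourier inversion. The separate cases disappear when we estimate the real part of the
characteristic function of $X_1$ instead of its modulus.

\begin{proof}[Proof of Theorem \ref{Thm:LLT}]
By \eqref{mean}, $\Prob(Z_n=v)=\sum_{u\in v+\LL}U_0(\{u\})\,\Prob(W_{0,n}=v-u)$. For each $u$, uniform
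continuity gives $\phi_d(c_n(v-u))-\phi_d(c_n(v))\to0$ uniformly in $v$. By bounded convergence in $u$, it is
therefore enough to prove that
\begin{equation}\label{local}
\sup_{v\in\LL}\Big|(\log n)^{d/2}\,\Prob(W_{0,n}=v)-\frac{l\,\phi_d(c_n(v))}{\det(\varSigma^{1/2})}\Big|\longrightarrow0.
\end{equation}
Passing to coordinates in a basis of $\LL$ preserves $l/\det(\varSigma^{1/2})$ and $\|c_n(v)\|$, so we may
assume $\LL=\Z^d$ and $l=1$.

Let $\psi_n$ be the characteristic function of $(W_{0,n}-\mu\log n)/\sqrt{\log n}$, and put
$B_n:=\sqrt{\log n}\,[-\pi,\pi]^d$. By Fourier inversion, the supremum in \eqref{local} is at most
\[
\int_{\R^d}\big|\psi_n(\theta)\mathbf 1_{B_n}(\theta)-e^{-\theta\varSigma\theta^T/2}\big|\,d\theta .
\]
The integrand tends to zero pointwise by Lemma \ref{Lem:CLT}, so it remains to dominate it.

Let $z=z(t)$ be as in \eqref{cf}. From $|1+z|\le1$ we get $|z|^2\le-2\Real z$. Hence, for $k\ge1$,
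\begin{equation}\label{factor}
\Big|1+\frac z{k+1}\Big|^2\le1+\frac{2k\Real z}{(k+1)^2}\le\exp\Big(\frac{\Real z}{2k}\Big).
\end{equation}
The continuous function $-\Real z(t)=\E[1-\cos\langle t,X_1\rangle]$ is asymptotic to $\frac12t\varSigma t^T$ as $t\to0$.
It vanishes only if $\langle t,u\rangle\in2\pi\Z$ for all $u$ in the support of $X_1$, and hence for all $u\in\Z^d$.
On $[-\pi,\pi]^d$ this forces $t=0$. By compactness, $-\Real z(t)\ge b\|t\|^2$ on this cube for some $b>0$.
Now \eqref{cf}, \eqref{factor} and $\sum_{k=1}^n1/k\ge\log n$ give $|\psi_n(\theta)|\le e^{-b\|\theta\|^2/4}$ on $B_n$.
Dominated convergence proves \eqref{local}.
\end{proof}

\section{Urns with Other Sets of Colors}\label{Sec:General}
Theorems \ref{Thm:Exp}--\ref{Thm:AS} were proved for arbitrary square integrable steps in $\R^d$. They therefore include
the extension to other lattices in \cite[Section 5]{BT17}. For example, the simple walk on the triangular
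lattice has $\mu=0$, and $\varSigma$ is half the identity matrix.

The geometry of the walk played no part in Lemma \ref{Lem:Mart}. For a Markov kernel $R$ on any measurable
space, the same proof applies with
\[
P_{m,n}:=\prod_{k=m+1}^n\frac{k\,\mathrm{Id}+R}{k+1}.
\]
The argument of Section \ref{Sec:Random} then gives the following statement.

\begin{cor}
Consider the urn \eqref{urn} with an arbitrary Markov kernel $R$. Let $f_n$ be measurable functions with values in
$[0,1]$, and let $\alpha$ be a constant. If $P_{m,n}f_n(x)\to\alpha$ as $n\to\infty$ for every $m$ and $x$, then
$\Lambda_n(f_n)\to\alpha$ in $L^2$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Az67} K.~Azuma.
Weighted sums of certain dependent random variables.
\emph{T\^ohoku Math. J.} 19 (1967), 357--367.

\bibitem{BH05} Z.-D.~Bai and F.~Hu.
Asymptotics in randomized urn models.
\emph{Ann. Appl. Probab.} 15 (2005), 914--940.

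\bibitem{BT17} A.~Bandyopadhyay and D.~Thacker.
P\'olya urn schemes with infinitely many colors.
\emph{Bernoulli} 23(4B) (2017), 3243--3267. arXiv:1303.7374.

\bibitem{BT22} A.~Bandyopadhyay and D.~Thacker.
A new approach to P\'olya urn schemes and its infinite color generalization.
\emph{Ann. Appl. Probab.} 32(1) (2022). arXiv:1606.05317.

\bibitem{BR23} A.~Blanc-Renaudie.
A.s.\ convergence for infinite colour P\'olya urns associated with stable random walks.
arXiv:2304.04542.

\bibitem{Da22} A.~Dasgupta.
Azuma--Hoeffding bounds for a class of urn models.
arXiv:2210.17059.

\bibitem{Ho63} W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Ja16} S.~Janson.
Mean and variance of balanced P\'olya urns.
arXiv:1602.06203.

\bibitem{Ja18} S.~Janson.
A.s.\ convergence for infinite colour P\'olya urns associated with random walks.
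arXiv:1803.04207.

\bibitem{JMV21} S.~Janson, C.~Mailler and D.~Villemonais.
Fluctuations of balanced urns with infinitely many colours.
arXiv:2111.13571.

\bibitem{MM17} C.~Mailler and J.-F.~Marckert.
Measure-valued P\'olya urn processes.
\emph{Electron. J. Probab.} 22 (2017). arXiv:1610.09057.

\end{thebibliography}

\end{document}
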